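\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rt}{{\rightarrow}}
\newcommand{\lf}{{\leftarrow}}
\newcommand{\fc}{{\swarrow}}
\newcommand{\lp}{{\nearrow}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eqv}{\Leftrightarrow}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XP}{\mathsf{XT}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\val}{\mathit{val}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\cls}{\mathsf{Class}}
\newcommand{\Good}{\mathsf{Good}}
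\newcommand{\Av}{\mathsf{Av}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Prof}{\mathsf{Prof}}

\title{Axiomatizing XPath with Data and Transitive Closure\\ on Finite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give sound and complete Hilbert systems for XPath with data comparisons and Kleene star over finite data trees. They cover the forward fragment (downward and rightward navigation) and the vertical fragment (downward and upward navigation), with full negation and with equality and inequality tests between arbitrary paths. The systems extend propositional dynamic logic with the usual axioms for finite trees, four axioms for data, and rules that introduce fresh symbols. Neither fragment has a primitive recursive bound on the size of models, so filtration is not available. We show instead that a derivation can maintain a bounded approximate count of data values, and we use Dickson's lemma to prove that some bound suffices. The result reaches every combination of child, parent and sibling axes that can be axiomatized at all. For the other combinations, and for hybrid XPath with the descendant axis, the validities are not recursively enumerable.
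\end{abstract}

\section{Comparing Data at Unbounded Distance}

An XML document is a finite tree whose nodes carry data. XPath queries navigate this tree and compare the values they find: $\tup{\alpha=\beta}$ says that the paths $\alpha$ and $\beta$ lead to two nodes with the same value. A complete proof system for this language would account for every equivalence between queries by a short list of principles.

Such systems are known when queries ignore the data~\cite{tCLM10}, and when they look only a bounded number of steps away~\cite{ADFF17,AF21}. Areces and Fervari~\cite{AF21} close their study of hybrid XPath with the problem of adding transitive closure over trees. They observe that the filtration method of propositional dynamic logic (PDL) seems inadequate, and they compare the situation with that of CTL$^*$~\cite{Rey01}.

A small example shows what changes. Let $\rt$ be the next-sibling axis, and consider
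\[
\tup{[p](\rt[p]\rt[\neg p])^*}[\rt]\bot\ \wedge\
[\rt^*]\bigl(p\imp\neg\tup{\epsilon=\rt\rt^*[p]}\wedge\tup{\epsilon=\rt^*[\neg p]}\bigr).
\]
The first conjunct describes a list of $n+1$ nodes satisfying $p$ and $n$ other nodes, for some $n$. The second says that the former have different values, each of which occurs among the latter. The formula is unsatisfiable by the pigeonhole principle. A complete system has to carry out counting arguments of this kind, and much harder ones. Satisfiability is decidable for forward XPath~\cite{Fig12} and for vertical XPath~\cite{FS17}, but in neither case is it primitive recursive~\cite{FS09}.

\paragraph{Contribution.}
We define a system $\XP$ for XPath on trees, with a forward and a vertical version. As in hybrid logic we use nominals, but ours name data values instead of nodes. We obtain the following results.
\begin{itemize}
\item $\XP$ is sound and complete over finite data trees for forward XPath and for vertical XPath, with the star allowed on arbitrary paths (Theorem~\ref{th:main}). The nominals can be eliminated from the calculus (Corollary~\ref{cor:pure}).
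\item For every set of axes among child, parent, next sibling and previous sibling, either a version of $\XP$ derives all validities or no effective system does (Theorem~\ref{th:limits}).
\item If nominals name nodes and paths may jump to them, as in~\cite{AF21}, then the child and descendant axes already admit no effective axiomatization over trees (Theorem~\ref{th:limits}). Some restriction of the hybrid operators is therefore unavoidable.
\end{itemize}

The natural invariants for these logics count the values that are reachable by certain paths and unreachable by others. Adding such counts to the language destroys recursive enumerability. Our main tool is a definable substitute. Given a threshold $K$, a derivation can set up finitely many \emph{registers}, which are path expressions that follow pointers. Each kind of value is then either listed completely in the registers or treated as being in unlimited supply. This overestimates the real counts. We prove that, for large enough $K$, the overestimate is always realized in some other finite tree.

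\paragraph{Related Work.}
Ten Cate, Litak and Marx~\cite{tCLM10} axiomatize XPath without data. Abriola, Descotte, Fervari and S.~Figueira~\cite{ADFF17} add data comparisons for the child axis alone, and more general comparisons are treated in~\cite{AFG24}. The hybrid calculi of~\cite{AF21,ACF24,ACDF25} have no transitive closure. Baelde, Lunel and Schmitz~\cite{BLS16} give a complete sequent calculus for DataGL, which compares the current node with a single descendant. To our knowledge, no complete calculus over trees was known for comparisons between arbitrary paths with a transitive axis, even for child and descendant only.

Several ingredients come from earlier work. The \emph{paste} rules and the Henkin construction follow~\cite{BtC06,AF21}. Our rule for definitions is modelled on the auxiliary atoms rule of Reynolds~\cite{Rey01}, and L\"ob induction is standard for finite trees~\cite{BM94}. Counting values by their types and applying a well-quasi-order underlies the decision procedures of~\cite{DL09,Fig12,FS17}. The last of these also exploits the freedom to duplicate subtrees, as we do. Replacing large counters by infinity is familiar from coverability algorithms~\cite{GRV06}. Our negative results use a standard encoding of counter machines~\cite{DL09}, and their non-hybrid cases are essentially known~\cite{GF05,FS09}; see~\cite{BLS19} for related results on variables and root navigation.

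\paragraph{Organization.}
Section~\ref{sec:lang} defines the languages, and Section~\ref{sec:ax} presents $\XP$. Section~\ref{sec:count} constructs the registers. Completeness is proved in Section~\ref{sec:compl}. Section~\ref{sec:limits} treats the remaining sets of axes and the hybrid language, and Section~\ref{sec:disc} lists open questions.

\section{Regular XPath with Data Nominals}\label{sec:lang}

Fix disjoint countably infinite sets $\mathsf{Prop}$ of \emph{letters} and $\mathsf{Nom}$ of \emph{data nominals}, and an infinite set $\DD$ of values. The \emph{axes} are child $\dn$, parent $\up$, next sibling $\rt$, previous sibling $\lf$ and first child $\fc$.

\begin{definition}[Syntax]
The paths and formulas over a set $A$ of axes are
\begin{align*}
\alpha,\beta&::=a\mid[\varphi]\mid\alpha\beta\mid\alpha\cup\beta\mid\alpha^*\\
\varphi,\psi&::=p\mid c\mid\neg\varphi\mid\varphi\wedge\psi\mid\tup{\alpha}\varphi\mid\tup{\alpha=\beta}\mid\tup{\alpha\neq\beta},
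\end{align*}
where $a\in A$, $p\in\mathsf{Prop}$ and $c\in\mathsf{Nom}$. The \emph{forward} language has $A=\{\fc,\rt\}$, and in it $\dn$ abbreviates $\fc\rt^*$. The \emph{vertical} language has $A=\{\dn,\up\}$.
\end{definition}

We write $\imp$ and $\eqv$ for implication and equivalence, and put $\epsilon:=[\top]$ and $[\alpha]\varphi:=\neg\tup\alpha\neg\varphi$. A set of axes also denotes the union of its members, and $\uu:=A^*$. The subformulas of a formula include those inside its tests.

\begin{definition}[Semantics]
A \emph{data tree} is a finite ordered tree in which each node $x$ has a set of letters and a value $\val(x)\in\DD$, together with a map $g:\mathsf{Nom}\to\DD$. Paths denote binary relations on nodes, and $\tup\alpha\varphi$ is evaluated, as in PDL. Let $S_\alpha(x)$ be the set of values of the nodes reachable from $x$ by $\alpha$. Then
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
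x\models c&\val(x)=g(c)\\
x\models\tup{\alpha=\beta}&S_\alpha(x)\cap S_\beta(x)\neq\emptyset\\
x\models\tup{\alpha\neq\beta}&d\neq d'\text{ for some }d\in S_\alpha(x),\ d'\in S_\beta(x).
\end{array}
\]
A formula is \emph{valid} if it holds at every node of every data tree.
\end{definition}

A data nominal plays the role of the formula $\tup{\epsilon=@_i}$ of~\cite{AF21}. It gives access to a fixed value but allows no navigation from a fixed node.

The forward language has one \emph{direction}, the set $\{\fc,\rt\}$. The vertical language has two, $\{\dn\}$ and $\{\up\}$. Each direction is an acyclic relation on every tree.

\section{Axiomatization}\label{sec:ax}

\subsection{The System $\XP$}

Each language takes those schemes below that it can express. We start from propositional tautologies, modus ponens and necessitation (from $\varphi$ infer $[\alpha]\varphi$).

\begin{center}
\begin{tabular}{ll}
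\toprule
\multicolumn{2}{l}{\bf Axioms of PDL}\\
\midrule
\emph{K}&$[\alpha](\varphi\imp\psi)\imp([\alpha]\varphi\imp[\alpha]\psi)$\\
\emph{dual}&$\tup\alpha\varphi\eqv\neg[\alpha]\neg\varphi$\\
\emph{test}&$\tup{[\psi]}\varphi\eqv\psi\wedge\varphi$\\
\emph{comp}&$\tup{\alpha\beta}\varphi\eqv\tup\alpha\tup\beta\varphi$\\
\emph{union}&$\tup{\alpha\cup\beta}\varphi\eqv\tup\alpha\varphi\vee\tup\beta\varphi$\\
\emph{star}&$\tup{\alpha^*}\varphi\eqv\varphi\vee\tup\alpha\tup{\alpha^*}\varphi$\\
\emph{ind}&$\varphi\wedge[\alpha^*](\varphi\imp[\alpha]\varphi)\imp[\alpha^*]\varphi$\\
\midrule
\multicolumn{2}{l}{\bf Axioms for finite trees}\\
\midrule
\emph{det}&$\tup a\varphi\imp[a]\varphi$\quad for $a\in\{\fc,\rt,\up\}$\\
\emph{conv}&$\varphi\imp[\dn]\tup\up\varphi\wedge[\up]\tup\dn\varphi$\\
\emph{L\"ob}&$[B^*]([B]\varphi\imp\varphi)\imp\varphi$\quad for each direction $B$\\
\midrule
\multicolumn{2}{l}{\bf Axioms for data}\\
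\midrule
\emph{equal}&$\tup{\epsilon=\epsilon}$\\
\emph{$=$-intro}&$\tup\alpha c\wedge\tup\beta c\imp\tup{\alpha=\beta}$\\
\emph{$\neq$-intro}&$\tup\alpha c\wedge\tup\beta\neg c\imp\tup{\alpha\neq\beta}$\\
\emph{nom}&$\tup\alpha(c\wedge c')\imp[\beta](c\eqv c')$\\
\bottomrule
\end{tabular}
\end{center}

Two \emph{paste} rules name the witness of a comparison. In both, $c$ must not occur in the conclusion:
\[
\frac{\tup\gamma(\tup\alpha c\wedge\tup\beta c)\imp\theta}{\tup\gamma\tup{\alpha=\beta}\imp\theta}
\qquad\qquad
\frac{\tup\gamma(\tup\alpha c\wedge\tup\beta\neg c)\imp\theta}{\tup\gamma\tup{\alpha\neq\beta}\imp\theta}.
\]
The last rule introduces letters by recursion along a direction.

\begin{definition}[Guarded Definitions]
Let $B$ be a direction and let $p_1,\dots,p_n$ be distinct letters. Call an expression \emph{old} if it contains none of them. A path is \emph{guarded} if it is old or has the form $a(\gamma_1\beta_1\cup\dots\cup\gamma_k\beta_k)$, where $a\in B$, each $\beta_j$ is old, and each $\gamma_j$ is built from axes in $B$ and tests $[p_i]$.

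A \emph{$B$-guarded definition} of $p_1,\dots,p_n$ is a formula $\bigwedge_i(p_i\eqv\theta_i)$ in which each $\theta_i$ is a Boolean combination of old formulas, formulas $\tup ap_j$ with $a\in B$, and comparisons $\tup{\alpha=\beta}$ between guarded paths.
\end{definition}
\[
\frac{[\uu]\delta\imp\varphi}{\varphi}\ \textit{def}
\qquad\text{where $\delta$ is a guarded definition of letters not occurring in $\varphi$.}
\]
We write $\vdash\varphi$ if $\varphi$ is derivable. A set of formulas is \emph{consistent} if no finite conjunction of its members has a derivable negation.

\begin{theorem}[Soundness and Completeness]\label{th:main}
In both the forward and the vertical language, a formula is derivable in $\XP$ if and only if it is valid.
\end{theorem}

\begin{proof}[Proof of soundness]
The axioms are valid, \emph{L\"ob} because directions are acyclic and trees are finite. If the conclusion of a \emph{paste} rule fails at a node, interpreting $c$ as the witnessing value of $\alpha$ refutes the premise. In a $B$-guarded definition, the truth of $\theta_i$ at $x$ depends on the new letters only at nodes reached from $x$ by at least one $B$-step. By recursion, these letters can be reinterpreted so that $\delta$ holds everywhere. This does not affect $\varphi$, so \emph{def} preserves validity.
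\end{proof}

Completeness is proved in Section~\ref{sec:compl}. We use two classical results. Dickson's lemma~\cite{Dic13} says that every subset of $\mathbb N^k$ has finitely many minimal elements in the componentwise order. The completeness of PDL~\cite{KP81} implies that every substitution instance of a PDL validity, with the axes read as unrelated atomic programs, is derivable.

\subsection{Pasted Sets and Their Values}

Let $\Delta$ be a conjunction of guarded definitions without nominals, each of which defines letters not used earlier. By \emph{def}, if $\varphi$ is consistent and contains no defined letter, then $\varphi\wedge[\uu]\Delta$ is consistent. Write $\vdash_\Delta\psi$ for $\vdash[\uu]\Delta\imp\psi$. This relation is closed under necessitation, since $\vdash[\uu]\Delta\imp[\alpha][\uu]\Delta$.

\begin{definition}[Points]
A maximal consistent set $\Gamma$ is \emph{pasted} if $\tup\gamma\tup{\alpha=\beta}\in\Gamma$ implies $\tup\gamma(\tup\alpha c\wedge\tup\beta c)\in\Gamma$ for some $c$, and $\tup\gamma\tup{\alpha\neq\beta}\in\Gamma$ implies $\tup\gamma(\tup\alpha c\wedge\tup\beta\neg c)\in\Gamma$ for some $c$. A \emph{$\Delta$-point}, or simply a \emph{point}, is a pasted set containing $[\uu]\Delta$.
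\end{definition}

\begin{lemma}[Induction Lemma]\label{lem:ind}
We have $\vdash_\Delta\psi$ if and only if $\psi$ belongs to every $\Delta$-point. If $B$ is a direction and every $\Delta$-point containing $[B]\psi$ contains $\psi$, then $\vdash_\Delta\psi$.
\end{lemma}
\begin{proof}
If $[\uu]\Delta\wedge\neg\psi$ is consistent, extend it by the Lindenbaum construction. Each stage is finite, so whenever a formula requiring a witness is added, \emph{paste} lets us consistently add a witness with a fresh nominal. The result is a point without $\psi$. The converse is clear. Under the second hypothesis we thus have $\vdash_\Delta[B]\psi\imp\psi$, and we apply necessitation and \emph{L\"ob}.
\end{proof}

For a point $\Gamma$, identify the nominals $c$ and $c'$ when $[\uu](c\eqv c')\in\Gamma$. The classes are the \emph{values of $\Gamma$}. Let $S_\alpha(\Gamma)$ be the set of classes of those $c$ with $\tup\alpha c\in\Gamma$. For $a\in\{\fc,\rt,\up\}$, we say that $\Gamma_a:=\{\psi\mid\tup a\psi\in\Gamma\}$ \emph{exists} if $\tup a\top\in\Gamma$.

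\begin{lemma}[Value Lemma]\label{lem:val}
Let $\Gamma$ be a point.
\begin{enumerate}
\item $\tup\alpha\top\in\Gamma$ iff $S_\alpha(\Gamma)\neq\emptyset$. The set $S_\epsilon(\Gamma)$ has exactly one element, the \emph{current value}.
\item A comparison belongs to $\Gamma$ iff its semantic clause holds for the sets $S_\alpha(\Gamma)$ and $S_\beta(\Gamma)$.
\item If $\Gamma_a$ exists, it is a point. Sending the class of $c$ in $\Gamma$ to its class in $\Gamma_a$ gives a bijection from $S_{a\alpha}(\Gamma)$ to $S_\alpha(\Gamma_a)$, for every $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tup\alpha\psi\in\Gamma$, then $\tup{\alpha[\psi]}\tup{\epsilon=\epsilon}\in\Gamma$, so $\tup\alpha(\psi\wedge c')\in\Gamma$ for some $c'$. Together with \emph{nom}, this gives (1).

For $=$, item (2) is pastedness and \emph{$=$-intro}. If $\tup{\alpha\neq\beta}\in\Gamma$, we obtain $\tup\alpha c$ and $\tup\beta(\neg c\wedge c')$ in $\Gamma$, and $c,c'$ name different values. Conversely, if $\tup\alpha c,\tup\beta c'\in\Gamma$ and the values differ, then \emph{nom} gives $\tup\beta\neg c\in\Gamma$, and \emph{$\neq$-intro} applies.

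In (3), $\Gamma_a$ is maximal consistent by \emph{det}. It contains $[\uu]\Delta$, and it is pasted because $\gamma$ can be replaced by $a\gamma$. The map is well defined and onto. If $\tup{a\alpha}c\in\Gamma$ and $c,c'$ are identified in $\Gamma_a$, then $\tup{a\alpha}(c\wedge c')\in\Gamma$, so they are identified in $\Gamma$ by \emph{nom}.
\end{proof}

We use the bijections in (3) without further mention. By (2), paths that give provably equivalent diamonds also give provably equivalent comparisons. Hence provably equivalent formulas can be exchanged in any context.

\subsection{Two Reductions}

Let $\cls(\psi):=\neg\tup{\uu[\psi]\neq\uu[\psi]}\wedge\neg\tup{\uu[\psi]=\uu[\neg\psi]}$. It says that, among the reachable nodes, $\psi$ holds either nowhere or exactly on one data class.

\begin{lemma}\label{lem:nonom}
If all consistent formulas without nominals are satisfiable, then so are all consistent formulas.
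\end{lemma}
\begin{proof}
By \emph{nom} and \emph{paste}, $\vdash\cls(c)$. Theorems are closed under replacing letters by nominals, by induction on derivations, after renaming the fresh symbols of \emph{paste} and \emph{def}. So if $\varphi(c_1,\dots,c_n)$ is consistent, then so is $\varphi(p_1,\dots,p_n)\wedge\bigwedge_i\cls(p_i)$ for fresh $p_i$. In a model of the latter, let $g(c_i)$ be the value of the reachable $p_i$-nodes, or an unused value if there are none.
\end{proof}

A path is a regular expression over axes and tests. Given a finite automaton over these symbols, we use a state $q$ also as a path describing the words accepted from $q$. By completeness of PDL, the formulas $\tup q\chi$ are provably the least family $(X_q)$ that is \emph{closed}: $\chi\imp X_q$ for final $q$, and $\tup bX_r\imp X_q$ for each transition $q\xrightarrow{b}r$.

A word is \emph{one-turn} if no $\dn$ in it precedes an $\up$. A formula is one-turn if this holds for all words of all its paths, including the paths inside tests.

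\begin{lemma}\label{lem:turn}
For every consistent vertical formula $\varphi$ without nominals there is a consistent one-turn formula $\varphi'$ without nominals, having $[\up]\bot$ as a conjunct, whose satisfiability implies that of $\varphi$.
\end{lemma}
\begin{proof}
We formalize the usual elimination of loops from two-way automata, working from the innermost paths outwards. Let $\alpha$ have one-turn tests, and let $\mathcal A$ be an automaton for it. For states $q,r$ take a fresh letter $\ell_{qr}$ and put
\[
E_{qr}:=\bigvee\{\psi\mid q\xrightarrow{[\psi]}r\}\ \vee\ \bigvee\{\tup\dn\ell_{q'r'}\mid q\xrightarrow{\dn}q',\ r'\xrightarrow{\up}r\}.
\]
Define $\ell_{qr}$ by the Boolean formula saying that $(q,r)$ is in the reflexive transitive closure of $E$. This definition is $\{\dn\}$-guarded, and we add it to $\Delta$. Let $\mathcal A'$ be $\mathcal A$ with the additional transitions $q\xrightarrow{[\ell_{qr}]}r$.

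Fix $\chi$. Let $X_q$, $U_q$ and $W_q$ be the formulas $\tup\beta\chi$, where $\beta$ describes, respectively, the words accepted from $q$ by $\mathcal A$, the one-turn words accepted from $q$ by $\mathcal A'$, and the words without $\up$ accepted from $q$ by $\mathcal A'$. We claim that $\vdash_\Delta X_q\eqv U_q$.

First we prove the conjunction of all $\ell_{qr}\wedge X_r\imp X_q$ by induction along $\dn$. It suffices to derive $E_{qr}\wedge X_r\imp X_q$ from the hypothesis at the children. A test disjunct is immediate. For the other disjuncts, \emph{conv} gives $\tup\dn(\ell_{q'r'}\wedge\tup\up X_r)$, hence $\tup\dn(\ell_{q'r'}\wedge X_{r'})$, hence $\tup\dn X_{q'}$, hence $X_q$. Thus $(X_q)$ is closed for $\mathcal A'$, and $U_q\imp X_q$ follows.

For the converse we show that $(U_q)$ is closed for $\mathcal A$. Only a transition $q\xrightarrow{\dn}q'$ needs an argument. A one-turn word either has no $\up$, or has only tests before its first $\up$. Therefore
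\[
\vdash_\Delta U_{q'}\imp W_{q'}\vee\bigvee\{\ell_{q'r'}\wedge\tup\up U_r\mid r'\xrightarrow{\up}r\}.
\]
Now $\tup\dn W_{q'}$ implies $W_q$ and so $U_q$. By \emph{conv} and \emph{det}, $\tup\dn(\ell_{q'r'}\wedge\tup\up U_r)$ implies $\ell_{qr}\wedge U_r$ and so $U_q$. This proves the claim, and $\alpha$ can be replaced by a one-turn path.

In the end $\vdash_\Delta\varphi\eqv\psi$, where $\psi$ and $\Delta$ are one-turn. Put $\varphi':=[\up]\bot\wedge\tup{\dn^*}\psi\wedge[\dn^*]\Delta$. We have $\vdash\tup{\up^*}[\up]\bot$ by \emph{L\"ob}, and $\vdash\psi\imp[\up^*]\tup{\dn^*}\psi$ by \emph{conv} and \emph{ind}. So the consistent formula $\varphi\wedge[\uu]\Delta$ implies $\tup{\up^*}\varphi'$, and $\varphi'$ is consistent. A model of $\varphi'$ satisfies $\Delta$ everywhere, so by soundness it satisfies $\varphi$ somewhere.
\end{proof}

\section{Counting Data Values}\label{sec:count}

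Fix a consistent formula $\varphi$ without nominals. In the vertical case, assume that it is one-turn and has the conjunct $[\up]\bot$. By Lemmas~\ref{lem:nonom} and~\ref{lem:turn}, it remains to find a model of $\varphi$.

\subsection{Types and Labelled Trees}

Choose automata for $\alpha$ and $\beta$ for each comparison of $\alpha$ and $\beta$ in $\varphi$, and for $\alpha[\psi]$ for each subformula $\tup\alpha\psi$. Each automaton has one initial state, and all its states lie on accepting runs. Let $Q$ be the disjoint union of their states, with one more final state $\epsilon$ that has no transitions. In the vertical case, call a state \emph{late} if some word containing $\dn$ leads to it. Successors of late states are late, and late states have no $\up$-transitions.

Let $\Sigma$ consist of the subformulas of $\varphi$ and all $\tup{q=r}$ and $\tup{q\neq r}$ with $q,r\in Q$. A \emph{label} is a set $t=\Gamma\cap\Sigma$ with $\Gamma$ pasted. We also write $t$ for the conjunction of its members and of the negations of the other members of $\Sigma$.

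A \emph{type} is a subset of $Q$. The type of a value $v$ of $\Gamma$ is $\{q\mid v\in S_q(\Gamma)\}$. Let $\fin(t)$ be the set of states that reach a final state by tests belonging to $t$. Let $\pre^a_t(\tau)$ be the set of states that reach $\tau$ by such tests followed by one $a$-transition. In a point with label $t$, put $\own(v)=\fin(t)$ if $v$ is the current value, and $\own(v)=\emptyset$ otherwise. Unfolding the automata in PDL shows that the type $\tau$ of $v$ satisfies
\begin{equation}\label{eq:point}
\tau=\own(v)\cup\bigcup_{a\in A}\pre^a_t\bigl(\{r\mid v\in S_{ar}(\Gamma)\}\bigr).
\end{equation}

\begin{definition}[Matching and Free Types]
An indexed family of types \emph{matches} $t$ if, for all $q,r\in Q$,
\begin{itemize}
\item $\tup{q=r}\in t$ iff some member contains both $q$ and $r$, and
\item $\tup{q\neq r}\in t$ iff two members with different indices contain $q$ and $r$, respectively.
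\end{itemize}
A type $\tau$ is \emph{free} for $t$ if $\tup{q=r}\in t$ and $\tup{q\neq q}\in t$ for all $q,r\in\tau$.
\end{definition}

Matching depends only on which nonempty types occur at least once and which occur at least twice. By Lemma~\ref{lem:val}, the types of the values of a point match its label. The type of the current value contains $\epsilon$, so it is not free.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item Adding a free type to a family that matches $t$ preserves matching.
\item If a family and a subfamily both match $t$, then all members outside the subfamily are free for $t$.
\item If $\Gamma$ has label $t$ and $\sigma$ is free for the label of $\Gamma_a$, then $\pre^a_t(\sigma)$ is free for $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The new member witnesses only equalities that are in $t$. Suppose it contains $q$, and an old member with index $w$ contains $r$. Since $\tup{q\neq q}\in t$, two old members contain $q$, and one of them has an index other than $w$. So this inequality was already witnessed.

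(2) Such a member $\tau$ witnesses $\tup{q=r}$ for all $q,r\in\tau$. In particular $\tup{q=q}\in t$, so $q$ also occurs in the subfamily, and $\tup{q\neq q}\in t$.

(3) For each $q\in\pre^a_t(\sigma)$, equation~\eqref{eq:point} gives $q'\in\sigma$ with $S_{q'}(\Gamma_a)\subseteq S_q(\Gamma)$. Apply Lemma~\ref{lem:val}.
\end{proof}

An \emph{assignment} is a family of types $e:\DD\to2^Q$ whose \emph{support} $\{d\mid e(d)\neq\emptyset\}$ is finite. The vector $\#e$ counts the values of each nonempty type. Vectors are compared componentwise, and $\min(m,K)$ is also taken componentwise.

\begin{definition}[Labelled Trees]
A \emph{labelled tree} is a finite tree with a label $t_x$ and a value $\val(x)$ at each node. In the forward case we mean a binary tree, with optional successors $\fc$ and $\rt$. Its assignments $e_x$ are defined by
\begin{equation}\label{eq:tree}
e_x(d)=\own_x(d)\cup\bigcup\{\pre^a_{t_x}(e_y(d))\mid a\in A,\ y\text{ an $a$-successor of }x\},
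\end{equation}
where $\own_x(d)$ is $\fin(t_x)$ if $d=\val(x)$, and $\emptyset$ otherwise. In the vertical case the root has a virtual $\up$-successor carrying a given assignment, the \emph{environment}. The tree is \emph{correct} if $e_x$ matches $t_x$ at every node $x$.
\end{definition}

The equations~\eqref{eq:tree} have a unique solution, because the dependencies between pairs of a state and a node are acyclic. In the vertical case this holds because no run goes up after going down.

\begin{lemma}[Truth Lemma]\label{lem:truth}
If a correct labelled tree, with empty environment in the vertical case, has $\varphi$ in its root label, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Give $x$ the letters in $t_x$. In the forward case, put the root and its right siblings below a new node to obtain a data tree. We show that $x\models\psi$ iff $\psi\in t_x$, by induction on the subformula $\psi$ of $\varphi$. Letters and Boolean connectives are clear. Otherwise, the tests in the automata for $\psi$ are proper subformulas of $\psi$. By the induction hypothesis and uniqueness in~\eqref{eq:tree}, their states satisfy $S_q(x)=\{d\mid q\in e_x(d)\}$. Now $\psi$ is provably equivalent to a comparison between initial states of these automata; for a diamond, to $\tup{q=q}$. The claim follows because $e_x$ matches $t_x$.
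\end{proof}

\subsection{Definable Registers}\label{sec:reg}

Let $B=\{\fc,\rt\}$ in the forward case and $B=\{\up\}$ in the vertical case. A \emph{profile} is a tuple of types $\pi=(\tau,(\tau_a)_{a\in B})$, and we call $\tau$ its type. The profile of a value $v$ of $\Gamma$ consists of its type and the sets $\tau_a=\{q\mid v\in S_{aq}(\Gamma)\}$. Thus $\tau_a$ is the type of $v$ in $\Gamma_a$, or is empty if $\Gamma_a$ does not exist.

The construction has two parameters, to be chosen in Section~\ref{sec:compl}. One is a number $K\geq2$. The other is a family of formulas $P_\pi$ without nominals, possibly using definitions already in $\Delta$, such that for every point $\Gamma$:
\begin{equation}\label{eq:H}
\text{if a value of $\Gamma$ has a free type and has profile $\pi$, then $P_\pi\in\Gamma$.}
\end{equation}

Let $N=K\cdot2^{|Q|}$. We define paths $\rho_1,\dots,\rho_N$, the \emph{registers}. Each is loaded from one of the following paths, called \emph{sources}:
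\[
[\neg\tup{q\neq q}]\,q\quad(q\in Q),\qquad\qquad a\rho_j\quad(a\in B,\ 1\leq j\leq N).
\]
Sources of the first kind are \emph{local}. Fix an order on the sources. Take fresh letters $L_\tau$ for all types, and $z_{i,\xi}$ for all $i\leq N$ and all sources $\xi$. Here a source is indexed by $q$ or by $(a,j)$, so there is no circularity. The path $\rho_i$ is the union, over local sources $\xi$, of the paths $\gamma_{i,\xi}\,\xi$, where $\gamma_{i,\xi}$ is a regular expression for the words
\[
[z_{i_0,a_1\rho_{i_1}}]\,a_1\,[z_{i_1,a_2\rho_{i_2}}]\,a_2\cdots a_k\,[z_{i_k,\xi}]\qquad(k\geq0,\ i_0=i).
\]
All sources are guarded paths, and PDL gives
\begin{equation}\label{eq:reg}
\vdash\tup{\rho_i}\psi\eqv\bigvee_\xi\bigl(z_{i,\xi}\wedge\tup\xi\psi\bigr).
\end{equation}

\begin{definition}[Register Definition]
We use the following conditions.
\begin{itemize}
\item A source $\xi$ is \emph{active} if $\tup{\xi=\xi}$ holds and $\tup{\xi=\xi'}$ fails for all earlier sources $\xi'$. Its type is the set of $q$ for which $\tup{\xi=q}$ holds.
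\item A profile $\pi=(\tau,(\tau_a)_a)$ is \emph{spare} if $P_\pi$ holds, $\tau$ is free, and $\tup a\top\imp\tup aL_{\tau_a}$ holds for each $a\in B$.
\item A type is \emph{large} if it is empty, or is the type of a spare profile, or is the type of at least $K$ active sources. Otherwise it is \emph{small}.
\end{itemize}
Define $L_\tau$ to say that $\tau$ is large, and $z_{i,\xi}$ to say that $\xi$ is the $i$th active source of small type.
\end{definition}

Written out, these conditions are Boolean combinations of old formulas, formulas $\tup aL_\sigma$, and equalities between guarded paths. They form a $B$-guarded definition, which we add to $\Delta$. There are always fewer than $N$ active sources of small type.

A \emph{source value} of $\Gamma$ is an element of $S_\xi(\Gamma)$ for some source $\xi$. The current value is one. A value is \emph{stored} in $\Gamma$ if it belongs to some $S_{\rho_i}(\Gamma)$. Every value stored in $\Gamma_a$, for $a\in B$, is a source value of $\Gamma$.

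\begin{lemma}[Register Lemma]\label{lem:reg}
The following hold in every point.
\begin{enumerate}
\item Each source has at most one value. The stored values are exactly the source values of small type.
\item Large types are free.
\item Every value of small type is stored. Every value that is not a source value has a spare profile.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We prove $\bigwedge_i\neg\tup{\rho_i\neq\rho_i}$ by induction along $B$. Local sources have at most one value by construction. So do the others, by the induction hypothesis and Lemma~\ref{lem:val}(3). For each $i$ at most one $z_{i,\xi}$ holds, so~\eqref{eq:reg} completes the induction. It follows that the active sources list the source values without repetition and with their true types. The second statement now follows from~\eqref{eq:reg}.

(2) The empty type and the types of spare profiles are free. So is any type shared by two different values.

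(3) Fix a nominal $c$. The statement ``if the value of $c$ has a small type, then it is stored'' is a Boolean combination of the formulas $\tup qc$, $L_\tau$ and $\tup{\rho_i}c$. We prove it by induction along $B$. For source values it follows from (1). Suppose that the value $v$ of $c$ in $\Gamma$ is not a source value. Its type is free, since otherwise $v$ would be the value of a local source. It is stored in no $\Gamma_a$, so by the induction hypothesis its type in each existing $\Gamma_a$ is large. By~\eqref{eq:H} its profile is spare, and hence its type is large. This completes the induction. The induction hypothesis now holds in all points, so the same argument gives the second statement.
\end{proof}

\begin{definition}[Census and Pool]
The \emph{census} $M_\Gamma$ maps each nonempty large type to $K$, and each small type to the number of source values of that type.

The \emph{pool} of $\Gamma$ consists of its source values, with their profiles, and $K$ new elements carrying each spare profile. We regard this finite set as a subset of $\DD$. It determines assignments $e$ and $e_a$ for $a\in B$: an element with profile $(\tau,(\tau_a)_a)$ is sent to $\tau$ and to $\tau_a$, and all other values are sent to $\emptyset$.
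\end{definition}

There are finitely many censuses, and each is described by a formula without nominals. This will let us apply the Induction Lemma to arbitrary properties of labels and censuses.

\begin{lemma}[Pool Lemma]\label{lem:pool}
Let $\Gamma$ be a point with label $t$.
\begin{enumerate}
\item The assignment $e$ matches $t$, and $\min(\#e,K)=M_\Gamma$.
\item If $\Gamma_a$ exists and $\sigma$ is small in $\Gamma_a$, then $\#e_a(\sigma)=M_{\Gamma_a}(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The types of all values of $\Gamma$ match $t$. Adding the new elements preserves this by Lemma~\ref{lem:free}(1). Then remove the values that are not source values. By Lemma~\ref{lem:reg}(3), each removed type still occurs at least twice, so matching is preserved. The equation follows from the definition of large types.

(2) No spare profile has $\tau_a=\sigma$. By the Register Lemma, $\Gamma_a$ has exactly $M_{\Gamma_a}(\sigma)$ values of type $\sigma$. All are stored, so all are source values of $\Gamma$.
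\end{proof}

\section{Completeness}\label{sec:compl}

\subsection{Forward XPath}

Let $t$ be a label and $m$ a vector of natural numbers indexed by nonempty types. Call $(t,m)$ \emph{realizable} if some correct labelled tree has root label $t$ and a root assignment $f$ with $\#f\geq m$. This notion does not involve registers.

For each $t$, the vectors that are not realizable form an upward closed set. By Dickson's lemma, choose $K\geq2$ bounding all entries of the minimal elements of these finitely many sets. Then
\begin{equation}\label{eq:Kf}
\text{if $(t,\min(m,K))$ is realizable, then so is $(t,m)$.}
\end{equation}
For $\pi=(\tau,\tau_\fc,\tau_\rt)$, let $P_\pi$ say that $\tau_a=\emptyset$ whenever there is no $a$-successor, and that $\tau=\pre^\fc_t(\tau_\fc)\cup\pre^\rt_t(\tau_\rt)$ for the current label $t$. A value of free type is not the current value, so~\eqref{eq:point} gives~\eqref{eq:H}. We use the registers for these parameters.

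\begin{lemma}[Forward Existence Lemma]\label{lem:forward}
For every point $\Gamma$ with label $t$, the pair $(t,M_\Gamma)$ is realizable.
\end{lemma}
\begin{proof}
The statement is expressed by a finite disjunction of descriptions of labels and censuses. By Lemma~\ref{lem:ind}, we may assume it for each existing $\Gamma_a$. Let $t_a$ be the label of $\Gamma_a$, and take the pool of $\Gamma$.

By Lemma~\ref{lem:pool}(2), $\min(\#e_a,K)\leq M_{\Gamma_a}$. So~\eqref{eq:Kf} gives a correct tree $T_a$ with root label $t_a$ and root assignment $f_a$, where $\#f_a\geq\#e_a$. Rename values injectively in each $T_a$ so that $f_a$ agrees with $e_a$ on the pool and no value outside the pool occurs in both trees. Let $T$ have a root with label $t$ and the current value of $\Gamma$, with $T_a$ as its $a$-subtree. Let $f$ be its root assignment.

On the pool, $f$ agrees with $e$. For source values this follows from~\eqref{eq:point}, and for the new elements from $P_\pi$. Since $e$ matches $t$, by Lemma~\ref{lem:free}(1) it remains to check that $f(d)$ is free for $t$ whenever $d$ is outside the pool.

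If $f(d)$ is nonempty, then $d$ occurs in exactly one $T_a$, and $f(d)=\pre^a_t(f_a(d))$. By Lemma~\ref{lem:free}(3), it suffices to show that $f_a(d)$ is free for $t_a$. The required equalities hold because $f_a$ matches $t_a$. Suppose that $q\in f_a(d)$ and $\tup{q\neq q}\notin t_a$. Then $S_q(\Gamma_a)$ has exactly one element $v$, and its type is not free. By the Register Lemma, $v$ is stored in $\Gamma_a$, so it belongs to the pool. Now $q$ lies in both $f_a(v)$ and $f_a(d)$ with $v\neq d$. This contradicts the correctness of $T_a$.

Hence $T$ is correct, and $\#f\geq\#e\geq M_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, forward case]
Since $\varphi\wedge[\uu]\Delta$ is consistent, some point contains $\varphi$. Apply Lemmas~\ref{lem:forward} and~\ref{lem:truth}.
\end{proof}

\subsection{Vertical XPath}

A subtree can now depend on values that occur above it or in sibling subtrees, and these dependencies may be circular. We therefore construct subtrees relative to an environment. Profiles are pairs $(\tau,\sigma)$, where $\sigma$ is the type at the parent.

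\begin{definition}[Fitting Trees]
Let $h$ be an assignment matching a label $s$. A labelled tree \emph{fits} $(s,h)$ if it is correct under the environment $h$ and its root assignment $f$ satisfies $\pre^\dn_s(f(d))\subseteq h(d)$ for all $d$. It \emph{serves} $(\tau,\sigma)$ if $f(d)=\tau$ and $h(d)=\sigma$ for some $d$.

The pair $(s,m)$ \emph{suffices for} a profile $\pi$ if, for some $h$ matching $s$ with $\#h\leq m$, some tree fits $(s,h)$ and serves $\pi$.
\end{definition}

\begin{lemma}[Extension Lemma]\label{lem:ext}
Suppose that $(s,m)$ suffices for $(\tau,\sigma)$, where $\sigma\neq\emptyset$. Let $e$ match $s$, with $\#e\geq m$ and $e(v)=\sigma$. Then some tree fits $(s,e)$ and gives $v$ the type $\tau$ at its root.
\end{lemma}
\begin{proof}
Take $h$ and a tree $T$ as in the definition. After permuting $\DD$, we may assume that the served value is $v$, that $e$ agrees with $h$ on the support of $h$, and that the remaining values in the support of $e$ do not occur in $T$. Changing the environment from $h$ to $e$ affects only these remaining values. Previously their types were empty throughout $T$.

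Let $d$ be one of them. By Lemma~\ref{lem:free}(2), $e(d)$ is free for $s$. Since $d$ does not occur in $T$, its new types in $T$ contain no late state. So its type at a node $x$ is $\pre^\up_{t_x}$ of its type at the parent, and $\pre^\dn_s$ of its root type is empty.

We show from the top down that all these types are free. Suppose that the type $\sigma'$ of $d$ at the parent of $x$ is free. For $q,r\in\pre^\up_{t_x}(\sigma')$, choose corresponding states $q',r'\in\sigma'$. The old assignment at the parent witnesses $\tup{q'=r'}$ and $\tup{q'\neq q'}$. By~\eqref{eq:tree}, the same values witness $\tup{q=r}$ and $\tup{q\neq q}$ at $x$, so these formulas are in $t_x$. Lemma~\ref{lem:free}(1) now shows that $T$ remains correct.
\end{proof}

For fixed $s$ and $\pi$, the vectors that suffice form an upward closed set. Choose $K\geq2$ bounding all entries of the minimal elements of these finitely many sets. Then
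\begin{equation}\label{eq:Kv}
\text{if $(s,m)$ suffices for $\pi$, then so does $(s,\min(m,K))$.}
\end{equation}

We next choose the formulas $P_\pi$. Let $\One_{\tau,\sigma}$ say that, for some $q\in Q$, the set $S_q$ has exactly one element, and this element has profile $(\tau,\sigma)$. This is a Boolean combination of the comparisons $\tup{q\neq q}$, $\tup{q=r}$ and $\tup{q=\up r}$. It implies that $\tau$ is not free.

Take fresh letters $P_{\tau,\sigma}$. Write $t$ for the current label and $s$ for the label of the parent, if there is one. Define $P_{\tau,\sigma}$ to hold if either $\One_{\tau,\sigma}$ holds or all of the following do:
\begin{description}
\item[(P1)] $\pre^\up_t(\sigma)\subseteq\tau$. If there is a parent then $\pre^\dn_s(\tau)\subseteq\sigma$, and otherwise $\sigma=\emptyset$.
\item[(P2)] $\tau$ is free for $t$.
\item[(P3)] Each $q\in\tau\setminus\pre^\up_t(\sigma)$ lies in $\pre^\dn_t(\tau')$ for some $\tau'$ such that $\tup\dn P_{\tau',\tau}$ holds.
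\end{description}
This is a $\{\dn\}$-guarded definition, and we add it to $\Delta$. Let $\Prof_\pi(c)$ be the Boolean combination of the formulas $\tup qc$ and $\tup{\up q}c$ saying that the value of $c$ has profile $\pi$.

\begin{lemma}\label{lem:poss}
Let $c$ name a value $v$ with profile $(\tau,\sigma)$ in a point $\Gamma$.
\begin{enumerate}
\item Condition {\rm(P1)} holds.
\item Each $q\in\tau\setminus(\own(v)\cup\pre^\up_t(\sigma))$ lies in $\pre^\dn_t(\tau')$ for some $\tau'$ with $\tup\dn\Prof_{\tau',\tau}(c)\in\Gamma$.
\item $P_{\tau,\sigma}\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first inclusion is part of~\eqref{eq:point}. If $\Gamma_\up$ exists and $r\in\tau$, then \emph{conv} gives $\tup{\dn r}c\in\Gamma_\up$, and we apply~\eqref{eq:point} there. Otherwise $\sigma$ is empty.

(2) By~\eqref{eq:point}, there is $r$ with $q\in\pre^\dn_t(\{r\})$ and $\tup\dn\tup rc\in\Gamma$. Distribute this diamond over the finitely many profiles of $c$. By \emph{conv} and \emph{det}, the second component must be $\tau$.

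(3) We prove $\bigwedge_\pi(\Prof_\pi(c)\imp P_\pi)$ by induction along $\dn$. If $\tau$ is not free, then $S_q(\Gamma)=\{v\}$ for some $q$, so $\One_{\tau,\sigma}$ holds. If $\tau$ is free, then $\own(v)=\emptyset$, and (P3) follows from (2) and the induction hypothesis.
\end{proof}

In particular~\eqref{eq:H} holds, and we add the registers for these parameters. Call $\pi$ \emph{available} if it is spare or is the profile of a source value. Since sources have at most one value, this is expressed by a formula $\Av_\pi$ without nominals. We have
\begin{equation}\label{eq:av}
\vdash_\Delta\Prof_\pi(c)\imp\Av_\pi
\qquad\text{and}\qquad
\vdash_\Delta P_{\tau,\sigma}\wedge\tup\up L_\sigma\imp\Av_{\tau,\sigma}.
\end{equation}
The first is Lemma~\ref{lem:reg}(3). For the second, either $\One_{\tau,\sigma}$ provides a local source, or (P2) makes the profile spare.

Let $\Good$ say: if there is a parent, with label $s$ and census $m$, then $(s,m)$ suffices for every available profile. It is a finite Boolean combination of the formulas $\Av_\pi$ and of descriptions of the parent's label and census.

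\begin{lemma}[Vertical Existence Lemma]\label{lem:vertical}
Let $\Gamma$ be a point with label $t$ that contains $[\dn]\Good$. There is a labelled tree $T$ with root label $t$ that is correct under an environment $h$, such that:
\begin{enumerate}
\item if $\Gamma_\up$ does not exist, then $h$ is empty;
\item if $\Gamma_\up$ exists and has label $s$, then $h$ matches $s$, $\min(\#h,K)=M_{\Gamma_\up}$, and $T$ fits $(s,h)$ and serves every profile available in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The assignments.} Take the pool of $\Gamma$. If $\Gamma_\up$ exists, then for each nonempty $\sigma$ that is large in $\Gamma_\up$, add $K$ \emph{padding} elements with profile $(\pre^\up_t(\sigma),\sigma)$. Let $e$ and $h$ be the assignments given by the first and second components on this enlarged pool.

Padding elements have free types, by Lemmas~\ref{lem:reg}(2) and~\ref{lem:free}(3). So $e$ still matches $t$, and $\#e\geq M_\Gamma$. If $\Gamma_\up$ exists, Lemma~\ref{lem:pool}(2) and the padding give $\min(\#h,K)=M_{\Gamma_\up}$. By Lemma~\ref{lem:pool}(1) for $\Gamma_\up$, some assignment with these truncated counts matches $s$. Since $K\geq2$, so does $h$.

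Every element of the pool satisfies (P1). For source values this is Lemma~\ref{lem:poss}(1). A spare profile has a free type, so $\One$ fails for it and (P1)--(P3) hold. The type of a padding element contains no late state, so its image under $\pre^\dn_s$ is empty. In particular, $h$ is empty if there is no parent.

\emph{The subtrees.} Extend $\own$ by $\emptyset$ to all other elements of $\DD$. Call $(v,q)$ an \emph{obligation} if $v$ is in the pool and
\[
q\in e(v)\setminus\bigl(\own(v)\cup\pre^\up_t(h(v))\bigr).
\]
Padding elements have no obligations. For an obligation, put $\tau=e(v)$. We claim that there is $\tau'$ with $q\in\pre^\dn_t(\tau')$ and $\tup\dn\Av_{\tau',\tau}\in\Gamma$. For a source value, use Lemma~\ref{lem:poss}(2) and the first part of~\eqref{eq:av}. For an element with a spare profile, $L_\tau\in\Gamma$, so $[\dn]\tup\up L_\tau\in\Gamma$. Then use (P3) and the second part of~\eqref{eq:av}.

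By \emph{conv}, $\Gamma$ says that each child has a parent with label $t$ and census $M_\Gamma$. Since $[\dn]\Good\in\Gamma$, the pair $(t,M_\Gamma)$ suffices for $(\tau',\tau)$. The Extension Lemma gives a tree $T_{v,q}$ that fits $(t,e)$ and gives $v$ the type $\tau'$ at its root.

\emph{The tree.} Let $T$ have a root with label $t$ and the current value of $\Gamma$, with the finitely many $T_{v,q}$ as its immediate subtrees. Put $e$ at the root, and keep in each $T_{v,q}$ its assignments under the environment $e$. We check that this solves~\eqref{eq:tree} under the environment $h$. Only the equation at the root is new. Its right-hand side is contained in $e(d)$: for the own part by~\eqref{eq:point}, for the parent by (P1), and for the children because they fit $(t,e)$. The reverse inclusion holds because every obligation has its subtree.

By uniqueness, these are the assignments of $T$, so $T$ is correct. If there is a parent, then $T$ fits $(s,h)$ by (P1). It serves every available profile, because each is carried by an element of the pool.
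\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, vertical case]
Suppose that $\Gamma$ contains $[\dn]\Good$ and has a parent with label $s$. By Lemma~\ref{lem:vertical}, $(s,\#h)$ suffices for each available profile. By~\eqref{eq:Kv}, so does $(s,M_{\Gamma_\up})$. Thus $\Good\in\Gamma$, and this is trivial when there is no parent. By the Induction Lemma, $\vdash_\Delta\Good$, so every point contains $[\dn]\Good$.

Take a point containing $\varphi$. It contains $[\up]\bot$, so Lemma~\ref{lem:vertical} gives a correct tree with empty environment. The Truth Lemma yields a model of $\varphi$.
\end{proof}

\subsection{Some Consequences}

\begin{corollary}[Completeness for Paths]
In either language, $\alpha$ is contained in $\beta$ on all data trees if and only if $\vdash\tup\alpha p\imp\tup\beta p$, where $p$ is fresh.
\end{corollary}
\begin{proof}
Containment makes the formula valid. If $(x,y)$ satisfies $\alpha$ but not $\beta$, make $p$ true only at $y$ to refute it.
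\end{proof}

Nominals are a convenience. Let $\XP^\circ$ be the following system in the language without them. Replace the nominals displayed in the data axioms and the \emph{paste} rules by letters. Make each such axiom, and the premise of each \emph{paste} rule, conditional on $\cls(p)$ for these letters $p$. Keep the other axioms and rules. Finally, add uniform substitution and the axioms $\cls(\bot)$ and $\cls(p)\imp[\uu]\cls(p)$.

\begin{corollary}\label{cor:pure}
$\XP^\circ$ is sound and complete for forward and for vertical XPath without nominals.
\end{corollary}
\begin{proof}
Soundness is checked as before. Given a derivation in $\XP$, associate a new letter $p_i$ with each nominal $c_i$. For every line $\psi(c_1,\dots,c_n)$ we derive $\bigwedge_i\cls(p_i)\imp\psi(p_1,\dots,p_n)$ in $\XP^\circ$, by induction. Axioms translate directly. Necessitation uses $\cls(p)\imp[\uu]\cls(p)$. In \emph{paste} and \emph{def}, the hypotheses not consumed by the rule are moved into the consequent. A hypothesis whose letter no longer occurs in the line is removed by substituting $\bot$.
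\end{proof}

Both derivations and finite countermodels can be enumerated. Theorem~\ref{th:main} therefore also yields the decidability of forward and vertical XPath~\cite{Fig12,FS17}, which we did not use. The lower bounds of~\cite{FS09} imply that no primitive recursive function bounds the size of shortest derivations.

\section{The Limits of Axiomatizability}\label{sec:limits}

The forward system also handles upward and rightward navigation. Let $\lp$ lead from a last sibling to its parent, so that $\up=\rt^*\lp$.

\begin{proposition}\label{prop:upright}
Replace $\fc$ by $\lp$ in the forward system, and add the axioms $\neg(\tup\rt\top\wedge\tup\lp\top)$ and $[\rt]\tup{\rt\cup\lp}\top$. The result is sound and complete for the axes $\{\lp,\rt\}$.
\end{proposition}
\begin{proof}
Both axes are deterministic, their union is acyclic, and the new axioms are valid. This gives soundness. Let $\chi$ be the conjunction of the new axioms. If $\psi$ is consistent, then $\psi\wedge[\uu]\chi$ is consistent in the forward system, and so holds in a finite binary tree. By the first axiom, the reachable part is a chain. Cut it into blocks at the $\lp$-edges. By the second axiom, the last block is a single node. Make each other block the list of children of the first node of the next block. The resulting data tree has exactly the relations of the chain, and so satisfies $\psi$.
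\end{proof}

The hybrid language $\mathrm{HXPath}_=(*)$ of~\cite{AF21} has the paths $\dn$ and $\dn^*$, nominals $i$ that are true at exactly one node, and paths $@_i$ that jump to that node.

\begin{theorem}\label{th:limits}
Let $A\subseteq\{\dn,\up,\rt,\lf\}$.
\begin{enumerate}
\item If $A$ contains both sibling axes, or both vertical axes and a sibling axis, then the valid formulas over $A$ are not recursively enumerable, even without nominals.
\item Otherwise, the language over $A$ is included in one of those axiomatized by Theorem~\ref{th:main} and Proposition~\ref{prop:upright}, or in its left-right mirror image.
\item The validities of $\mathrm{HXPath}_=(*)$ are not recursively enumerable, either over finite trees or over all trees.
\end{enumerate}
\end{theorem}
\begin{proof}
In (2), either $A\subseteq\{\dn,\up\}$, or $A$ has one sibling axis and at most one vertical axis.

For (1) and (3), consider whether a two-counter machine has a nonempty run from its initial to its final state, starting and ending with empty counters. This problem is $\Sigma^0_1$-complete~\cite{Min67}, so it suffices to reduce it to satisfiability.

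We encode a run as a finite list of nodes labelled by transitions. Suppose that $\Box$ ranges over the list, that the path $\nu$ leads to the next position, and that $\eta$ leads to the current and all later positions. Suppose also that $\omega$ reaches all earlier positions and nothing outside the list. A formula without comparisons says that the transitions form a path from the initial to the final control state. For each counter, write $\mathit{inc}$, $\mathit{dec}$ and $\mathit{zero}$ for the disjunctions of the transitions that increment, decrement and zero-test it, and require
\begin{gather*}
\Box\bigl(\mathit{inc}\imp\neg\tup{\epsilon=\nu\eta[\mathit{inc}]}\bigr),\qquad
\Box\bigl(\mathit{dec}\imp\neg\tup{\epsilon=\nu\eta[\mathit{dec}]}\bigr),\\
\Box\bigl(\mathit{inc}\imp\tup{\epsilon=\eta[\mathit{dec}]}\wedge\neg\tup{\epsilon=\eta[\mathit{zero}]\eta[\mathit{dec}]}\bigr),\\
\Box\bigl(\mathit{dec}\imp\tup{\epsilon=\omega[\mathit{inc}]}\bigr).
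\end{gather*}
These formulas say that equality of values is a bijection between increments and decrements, with each increment before its partner and no zero test between them. The counter is then the number of open pairs, so the list is a run. Conversely, a run yields such a list by matching each decrement with the latest unmatched increment and giving different pairs different values.

It remains to provide the navigation.
\begin{itemize}
\item With $\rt$ and $\lf$, evaluate at a node satisfying $[\lf]\bot$. Take $\nu=\rt$, $\eta=\rt^*$, $\omega=\lf^*$ and $\Box=[\eta]$.
\item With $\dn$, $\up$ and $\rt$, evaluate at the parent of the list. Take $\nu=\rt$, $\eta=\rt^*$, $\omega=\up\dn$ and $\Box=[\dn]$. The formula $\tup\dn p\wedge[\dn\rt]\neg p$ makes $p$ mark the first position. The case of $\lf$ is symmetric.
\item In $\mathrm{HXPath}_=(*)$, let $b=\tup{\dn^*}j$ and evaluate at a node satisfying $i\wedge b$. The list is the branch from $i$ to $j$, which is finite in any tree. Take $\nu=\dn[b]$, $\eta=\dn^*[b]$, $\omega=@_i\eta$ and $\Box=[\eta]$.\qedhere
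\end{itemize}
\end{proof}

The formula containing $\omega$ could be replaced by the inclusion $S_{\eta[\mathit{dec}]}\subseteq S_{\eta[\mathit{inc}]}$ at the first position. The rest of the encoding is available in the forward language along siblings, and in the vertical language along ancestors. So an operator asserting that no value has a given type would make both languages unaxiomatizable. This is why our census is only an upper approximation.

\section{Discussion}\label{sec:disc}

We have axiomatized XPath with data and Kleene star over finite trees, for all combinations of the four basic axes for which this is possible. The axioms contain no counting principle. All the counting is done by guarded definitions and ordinary induction on trees. Dickson's lemma is used only outside the calculus, to show that a large enough definition exists.

This also answers the question about trees raised in~\cite{AF21}. With node nominals and jumps there is no axiomatization. With nominals for data there is one over finite trees, and it accommodates upward or sibling navigation as well. Our completeness is weak, as it must be for a finitary system: the set $\{\tup{\dn^n}\top\mid n\geq1\}$ has no finite model, although each of its finite subsets does.

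Several questions remain. We do not know whether \emph{def} can be eliminated, or replaced together with \emph{paste} by finitely many axiom schemes. Our derivations use the star on compound paths even when the conclusion uses it only on axes, so a calculus confined to the latter language would need a different treatment of registers. Finally, both L\"ob induction and recursion from the leaves depend on finiteness, and our positive results say nothing about infinite trees.

\end{document}
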